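\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\oz}{\mathfrak{o}_{\zeta}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Cht}{\mathrm{Cht}}
\newcommand{\La}{\mathrm{La}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\etab}{\overline{\eta}}

\title{Simple sheaves and the tame monodromy of Langlands parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
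Suppose that a cusp form over a function field transforms at some place under an irreducible representation $\zeta$ of $G(\Fq)$. Salmon showed that its Langlands parameter is tame there, and sends a tame generator into the closure of the conjugacy class that Lusztig's theory attaches to $\zeta$. We give a short proof, which needs neither the commutation of nearby cycles with pushforward nor truncated convolution. Salmon's theorem also asserts that for an elliptic parameter the generator lands in the class itself. We show that this assertion is false, already for $\mathrm{GL}_2$, and replace it by a necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the function field of a smooth projective geometrically connected curve $C$ over $\Fq$, and let $G$ be a split reductive group. Put $\Gamma=\mathrm{Gal}(\overline{K}/K)$ and $E=\overline{\mathbb{Q}}_\ell$. Using the cohomology of shtukas, V.~Lafforgue \cite{VL} decomposes the space of cusp forms with finite order central character as $\bigoplus_\rho\mathfrak{H}_\rho$, the sum running over semisimple parameters $\rho\colon\Gamma\to\Gh(E)$. One would like to read off the ramification of $\rho$ from that of the forms in $\mathfrak{H}_\rho$.

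Fix $y\in C(\Fq)$, with inertia and wild inertia groups $I_y\supset P_y$, and let $\gamma\in I_y$ lift a topological generator of $I_y/P_y$. Let $G_y^+$ be the first congruence subgroup of $G_y=G(\mathcal{O}_y)$. When $G$ has connected center, an irreducible representation $\zeta$ of $G_y/G_y^+=G(\Fq)$ has a semisimple parameter and a two-sided cell. Together they determine a conjugacy class $\oz\subset\Gh$, recalled in Section~\ref{sec:class}.

\begin{theorem}[Salmon]\label{thm:main}
Let $G$ have connected center. Let $\pi\in\mathfrak{H}_\rho$ be a nonzero cusp form which is fixed by $G_y^+$ and is $\zeta$-isotypic under $G(\Fq)$. Then $\rho(P_y)=1$ and $\rho(\gamma)\in\overline{\oz}$.
\end{theorem}

This is all of \cite[Theorem~1.1]{Sa} except its last sentence, which says that $\rho(\gamma)\in\oz$ when $\rho$ is elliptic. \emph{We do not prove that sentence, because it is false.} A cuspidal representation of $\mathrm{GL}_2$ which is unramified at $y$ has an elliptic parameter, and it contains both the trivial and the Steinberg representation of $\mathrm{GL}_2(\Fq)$, whose classes are different. The details are in Proposition~\ref{prop:counter}. Proposition~\ref{prop:elliptic} says when an elliptic parameter does satisfy $\rho(\gamma)\in\oz$.

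The proof in \cite{Sa} has a global half and a local half. The global half shows that nearby cycles commute with pushforward from stacks of shtukas. It goes through restricted shtukas, nearby cycles over general bases, $\Psi$-factorizability, and the smoothness and ``Zorro lemma'' arguments of Xue \cite{Xue}. Eteve and Xue \cite{EX} have since proved this commutation at arbitrary level. It also underlies the work of Eteve \cite{Et} on the semisimple part of $\rho(\gamma)$, and the conditional mixed characteristic analogue due to Fu \cite{Fu}. We neither use nor reprove it. An excursion operator starts from a class created out of a cusp form, and such a class comes from the special fiber for trivial reasons. It is therefore enough to have a map from the special fiber to the generic fiber. This point of view is taken from Genestier and Lafforgue \cite{GL}.

The local half of \cite{Sa} computes the monodromy of central sheaves on a cell. Following Bezrukavnikov \cite{B1}, it uses truncated convolution and the Tannakian categories of Duflo involutions, and it then passes to restricted shtukas by truncated induction. We replace these by one observation: the equations which the monodromy satisfies on a \emph{simple} perverse sheaf form a \emph{prime} ideal. They therefore cut out the closure of a single conjugacy class. That class is determined by the size of its largest Jordan block in each representation, and Bezrukavnikov's idea of comparing the monodromy and weight filtrations identifies these sizes with degrees in the Hecke algebra.

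Our main inputs are Lafforgue's construction, the basic properties of monodromic central sheaves \cite[\S\S2.2--2.5]{BFO}, Gabber's theorem on weights, and the results of Lusztig through which $\oz$ is defined. All of them are also inputs of \cite{Sa}. No result of \cite{Sa} is used.

In Section~\ref{sec:review} we state the local inputs. In Section~\ref{sec:local} we compute the monodromy on a simple sheaf. In Section~\ref{sec:global} we transfer its equations to the cohomology of shtukas. Finally, in Section~\ref{sec:application} we prove Theorem~\ref{thm:main} and treat elliptic parameters.

\section{Nearby cycles and two-sided cells}\label{sec:review}

We work over $k=\overline{\mathbb{F}}_q$, and functors on sheaves are derived. A mixed sheaf is one with a mixed structure over some finite subfield of $k$. We write $1_Y$, or just $1$, for an identity morphism.

\subsection{Review of the monodromic Hecke category}

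Fix a split maximal torus and a Borel subgroup $T\subset B$, with Weyl group $W$ and Iwahori subgroup $\mathbf{I}\subset LG$. Let $\mathcal{L}$ be a rank one character sheaf on $T$ of finite order prime to $q$, inflated to $B$ and $\mathbf{I}$. The choice of $\gamma$ identifies $\mathcal{L}^{-1}$ with an element $s\in\widehat{T}$ of finite order. Its centralizer $\Hh\subset\Gh$ is connected, because $G$ has connected center. Let $W_s$ be the Weyl group of $\Hh$, and put $\widetilde{W}_s=W_s\ltimes X_*(T)$.

Let $\mathcal{D}$ be the derived category of sheaves on $LG$ which are $(\mathbf{I},\mathcal{L})$-equivariant on both sides. It is monoidal under convolution. Its perverse heart $\mathcal{P}$ has simple objects $L_x$ for $x\in\widetilde{W}_s$, which we take pure of weight $0$. The unit is $\delta=L_1$. Objects supported on $G_y$ are also viewed as sheaves on $G$.

Let $\mathbf{H}$ be the Hecke algebra of $\widetilde{W}_s$ over $\mathbb{Z}[v^{\pm1}]$. We normalize its Kazhdan--Lusztig basis so that $C_x^2=-(v+v^{-1})C_x$ for a simple reflection $x$. For mixed $Y\in\mathcal{P}$, with weight $i$ graded piece $Y_i$, put
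\[ [Y]=\sum_{i,x}\,[Y_i:L_x]\,v^iC_x. \]
This defines a ring homomorphism from the Grothendieck ring of mixed complexes to $\mathbf{H}$, taking costandard objects to the standard basis \cite{LuM}, \cite[\S4]{BFO}. The Wakimoto sheaves $J_\nu$, for $\nu\in X_*(T)$, are multiplicative in $\nu$ and costandard for dominant $\nu$. So $[J_\nu]$ is the Bernstein element $\theta_\nu$. For $A\in\Rep(\Hh)$ with weight spaces $A(\nu)$, we have the central element $z_A=\sum_\nu\dim A(\nu)\,\theta_\nu$.

\subsection{Review of central sheaves}

For a finite set $I$, let $\Hk_I\to C^I$ classify points $(x_i)_{i\in I}$, two $G$-bundles $\mathcal{E},\mathcal{E}'$ on the formal neighborhood of $y\cup\bigcup x_i$, an isomorphism $\phi\colon\mathcal{E}\to\mathcal{E}'$ away from the $x_i$, and arbitrary trivializations $\alpha,\alpha'$ of the two fibers at $y$. For nonempty $I$, the fiber over $(y,\dots,y)$ is $G_y^+\backslash LG/G_y^+$. Over $(C\setminus y)^I$, the equation $\phi(\alpha)=\alpha'r$ defines a map $r$ to $G$. Each $V\in\Rep(\Gh^I)$ gives a Satake sheaf $\mathcal{S}_V$ on $\Hk_I$.

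Sheaves on $\Hk_I$ and $\Hk_J$ which are $(B,\mathcal{L})$-equivariant on the adjacent sides have a convolution on $\Hk_{I\sqcup J}$. One composes the modifications, and forgets the middle bundle together with a $B$-reduction of its fiber at $y$. This map is proper on supports, so convolution commutes with base change on $C^{I\sqcup J}$. Away from $y$, for equivariant sheaves $M,M'$ on $G$, we have
\begin{equation}\label{eq:generic}
(\mathcal{S}_V\otimes r^*M)*(\mathcal{S}_{V'}\otimes r^*M')\cong\mathcal{S}_{V\boxtimes V'}\otimes r^*(M*M').
\end{equation}

Let $S$ be the spectrum of the valuation ring of $\overline{K}$ at the chosen place over $y$, with generic point $j\colon\etab\to S$ and closed point $\overline{y}$. For $V\in\Rep(\Gh)$ put
\[ \mathcal{Z}_V=j_*\bigl((\mathcal{S}_V\otimes r^*\delta)|_{\etab}\bigr),\qquad Z_V=\mathcal{Z}_V|_{\overline{y}}\in\mathcal{P}. \]
Thus $Z_V$ is the usual sheaf of nearby cycles, and $\mathcal{Z}_V$ is an $I_y$-equivariant constructible complex over $S$ (see \cite[Theorem~4.1]{HS} for $\ell$-adic coefficients). For the trivial representation, $\mathcal{Z}_{\mathbf 1}$ is the constant family $\delta$. By adjunction, \eqref{eq:generic} gives a map on the diagonal of $S^2=S\times_kS$,
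\begin{equation}\label{eq:fusion}
\Delta^*(\mathcal{Z}_V*\mathcal{Z}_{V'})\longrightarrow\mathcal{Z}_{V\otimes V'}.
\end{equation}
It is an isomorphism by the K\"unneth formula for nearby cycles over a trait, and its special fiber is the monoidal structure of the functor $Z$. So each $\sigma\in I_y$ gives a monoidal automorphism $(\sigma_V)$ of $Z$. We write $m_V=\gamma_V$.

The following properties are the monodromic forms \cite[\S\S2.2, 2.4, 2.5]{BFO} of results of Gaitsgory \cite{Ga} and Arkhipov--Bezrukavnikov \cite{AB}.
\begin{enumerate}
\item[(Z1)] For $Y\in\mathcal{P}$, both $Y*Z_V$ and $Z_V*Y$ are identified with nearby cycles of $\mathcal{S}_V\boxtimes Y$, the monodromy being $1*m_V$ and $m_V*1$ respectively. In particular $(-)*Z_V$ is exact on $\mathcal{P}$. The resulting isomorphisms $Z_V*Y\cong Y*Z_V$ are natural in $V$ and $Y$ and multiplicative in $V$. For $Y=Z_{V'}$ they come from the symmetry of $\Rep(\Gh)$.
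\item[(Z2)] $P_y$ acts trivially on $Z_V$. There is a canonical filtration of $Z_V$ with graded pieces $J_\nu\otimes V(\nu)$, respected by all morphisms. Passing to multiplicity spaces is a monoidal functor $\gr$, the composite $\gr\circ Z$ is the monoidal functor of restriction to $\widehat{T}$, and $\gr(m_V)=s$.
\end{enumerate}
Write the Jordan decomposition as $m_V=m_V^{ss}\exp N_V$. By (Z1), Gabber's theorem on nearby cycles of pure sheaves \cite[\S5.1]{BB} gives:
\begin{enumerate}
\item[(Z3)] The weight filtration of $L_x*Z_V$ is the monodromy filtration of $1*N_V$, centered at $0$.
\end{enumerate}

\subsection{Lusztig's bijection}

Let $\cc$ be a two-sided cell of $\widetilde{W}_s$. The $C_x$ in cells $\le\cc$, respectively $<\cc$, span ideals $\mathbf{H}_{\le\cc}\supset\mathbf{H}_{<\cc}$. Let $\mathbf{J}_\cc$ be the asymptotic algebra of $\cc$ over $E\cong\mathbb{C}$, a unital algebra with basis $(t_x)_{x\in\cc}$. For unipotent $u\in\Hh$, let $h_u$ be the diagonal cocharacter of a Jacobson--Morozov map $\mathrm{SL}_2\to\Hh$ for $u$. Lusztig attaches to $\cc$ the class of a unipotent element $u_\cc\in\Hh$ by means of the following facts.
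\begin{enumerate}
\item[(L1)] There is a homomorphism $\psi\colon\mathbf{H}\to\mathbf{J}_\cc[v^{\pm1}]$ such that, under $C_x\mapsto t_x$, each $h\in\mathbf{H}$ acts on $\mathbf{H}_{\le\cc}/\mathbf{H}_{<\cc}$ as left multiplication by $\psi(h)$ \cite[2.4]{Lu2}.
\item[(L2)] For each simple $\mathbf{J}_\cc$-module there is a semisimple $t\in\Hh$, commuting with the $\mathrm{SL}_2$ of $u_\cc$, such that every $\psi(z_A)$ acts by the scalar $\tr(t\,h_{u_\cc}(v),A)$. All such $t$ occur \cite[Theorems~4.2 and~4.8]{Lu4}.
\end{enumerate}
If the derived group of $\Hh$ is not simply connected, one may read (L2) for a finite central cover of $\Hh$. This only enlarges $\mathbf{J}_\cc$, by elements of length zero, and does not affect the argument below.

\subsection{The class attached to a representation}\label{sec:class}

Let $F$ be the Frobenius of $G$ and let $\La(g)=F(g)^{-1}g$. Lusztig attaches to $\zeta$ a sheaf $\mathcal{L}$ and a two-sided cell $\cc_0\subset W_s$, well defined up to $W$. Let $\cc$ be the cell of $\widetilde{W}_s$ containing $\cc_0$. By definition, $\oz$ is the class of $su_\cc$.

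We need one property of this assignment \cite[\S\S6.1--6.2]{LuN}. There is an element $w=w'x$, with $x\in\cc_0$ and $w'$ minimal in $wW_s$, such that $\zeta^*$ occurs in the intersection cohomology of the corresponding Deligne--Lusztig variety with coefficients given by $\mathcal{L}$. Up to shift, the pullback of that intersection complex along $G\to G/B$ is $\La^*M$. Here $M$ is the simple perverse sheaf with support $\overline{BwB}$ which is $(B,\mathcal{L})$-equivariant on the right. The highest degree in which $\zeta^*$ occurs survives in the Leray spectral sequence of $G\to G/B$. Also $M$ factors through the minimal IC sheaf $M'$ of $w'$ \cite[\S5]{LY}. In summary,
\begin{equation}\label{eq:DL}
M\cong M'*L_x\ \text{ with }x\in\cc,\qquad\text{and }\zeta^*\text{ occurs in }H^n_c(G,\La^*M)\text{ for some }n.
\end{equation}

Other conventions about duals replace $s$ by $s^{-1}$, for all $G$ at once. Only one of the two signs makes Theorem~\ref{thm:main} true for $\mathbb{G}_m$, where it is class field theory, and it is the sign fixed here.

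\section{Monodromy on a simple sheaf}\label{sec:local}

Every conjugation-equivariant morphism from $\Gh$ to a representation $V'$ has the form $g\mapsto\beta(g|_V)$, for some $V$ and some equivariant linear map $\beta\colon\End(V)=V\otimes V^*\to V'$. Indeed, its coordinates are matrix coefficients of some $V$, and $\Rep(\Gh)$ is semisimple. We abbreviate $\beta(g|_V)$ to $\beta(g)$. Every closed conjugation-stable subset of $\Gh$ is cut out by such maps. For $a\in\End(Z_V)$ define
\[ \beta[a]\colon\ \delta\xrightarrow{Z(\coev)}Z_V*Z_{V^*}\xrightarrow{\ a*1\ }Z_V*Z_{V^*}\xrightarrow{Z(\beta)}Z_{V'}. \]

\begin{theorem}\label{thm:local}
Let $x\in\cc$. Then $1_{L_x}*\beta[m_V]=0$ if and only if $\beta(su_\cc)=0$.
\end{theorem}

For $s=1$ this is close to \cite[Theorem~2]{B1} and to the description of supports in \cite[\S11.3]{B2}. We use neither.

\subsection{A prime ideal}

\begin{definition}
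An \emph{evaluation} over a field $\Omega\supset E$ assigns to each morphism $a\colon Z_V\to Z_{V'}$ a linear map $\omega(a)\colon V_\Omega\to V'_\Omega$. We require that $\omega$ is $E$-linear, respects composition, takes $*$ to $\otimes$, and satisfies $\omega(Z(b))=b$ for morphisms $b$ of $\Rep(\Gh)$.
\end{definition}

For example, $\gr$ is an evaluation over $E$. Any evaluation satisfies $\omega(\beta[a])=\beta(\omega(a))$.

\begin{lemma}\label{lem:prime}
For each simple $L\in\mathcal{P}$ there is an evaluation $\omega$, over an algebraically closed field, such that $1_L*a=0$ if and only if $\omega(a)=0$.
\end{lemma}

The algebra in the proof is the usual de-equivariantization; compare \cite[Proposition~1]{B1} and \cite{AB}. For a related primeness statement about annihilators, see \cite[Theorem~7.4]{VY}.

\begin{proof}
By (Z1), the symmetry of $\Rep(\Gh)$ is natural for all morphisms between the $Z_V$. Hence $V\mapsto\Hom(\delta,Z_V)$ is a lax symmetric monoidal functor. Its value on the regular representation is a commutative algebra
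\[ R=\bigoplus_{V\text{ irreducible}}\Hom(\delta,Z_V)\otimes V^* \]
with an algebraic action of $\Gh$, and $\Hom(\delta,Z_V)=(R\otimes V)^{\Gh}$. By duality,
\begin{equation}\label{eq:deeq}
\Hom(Z_V,Z_{V'})=(R\otimes\Hom_E(V,V'))^{\Gh}.
\end{equation}
Composition and convolution become the product and the tensor product of matrices over $R$.

The morphisms $a\colon\delta\to Z_V$ with $1_L*a=0$ form a subfunctor. They are therefore the elements of $(\mathfrak{a}\otimes V)^{\Gh}$ for a $\Gh$-submodule $\mathfrak{a}\subset R$, and $1\notin\mathfrak{a}$. By duality again, an arbitrary $a$ in \eqref{eq:deeq} satisfies $1_L*a=0$ exactly when its entries lie in $\mathfrak{a}$.

For $a\colon\delta\to Z_V$ and $a'\colon\delta\to Z_{V'}$, the morphism $1_L*a*a'$ is the composite
\[ L\xrightarrow{\ 1_L*a'\ }L*Z_{V'}\xrightarrow{\ (1_L*a)*1\ }L*Z_V*Z_{V'}. \]
It vanishes if $1_L*a$ or $1_L*a'$ does. If neither vanishes, both are injective because $L$ is simple, and then the composite is injective because $(-)*Z_{V'}$ is exact. So for finite-dimensional submodules $X,X'\subset R$, we have $XX'\subset\mathfrak{a}$ if and only if $X\subset\mathfrak{a}$ or $X'\subset\mathfrak{a}$. In particular $\mathfrak{a}$ is an ideal.

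Let $R_0\subset R/\mathfrak{a}$ be a finitely generated $\Gh$-stable subalgebra. Its minimal primes are $\Gh$-stable, since $\Gh$ is connected, and some product of them is zero. Hence one of them is zero. Such subalgebras exhaust $R/\mathfrak{a}$, which is therefore a domain. Embed it in an algebraically closed field $\Omega$, and define $\omega$ by \eqref{eq:deeq}.
\end{proof}

\begin{lemma}\label{lem:element}
There is a unipotent $u\in\Hh$, depending only on $\cc$, such that for every $x\in\cc$ the evaluation attached to $L_x$ can be chosen with $\omega(m_V)=su$ for all $V$.
\end{lemma}

\begin{proof}
The maps $\omega(m_V)$ form a tensor automorphism of $V\mapsto V_\Omega$, so they come from an element $g\in\Gh(\Omega)$. The morphism $\tr[m_V]$ lies in $\End(\delta)=E$, so $\omega$ and $\gr$ agree on it. By (Z2), $\tr(g,V)=\tr(s,V)$ for all $V$. Thus the semisimple part of $g$ is conjugate to $s$. Every unipotent class of $\Hh(\Omega)$ meets $\Hh(E)$. After conjugating $\omega$ we may therefore assume $g=su_x$, with $u_x\in\Hh(E)$ unipotent. Then
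\begin{equation}\label{eq:ux}
1_{L_x}*\beta[m_V]=0\iff\beta(su_x)=0.
\end{equation}

By (Z1), for $Y,Y'\in\mathcal{P}$ the morphism $1_{Y*L_x*Y'}*\beta[m_V]$ is isomorphic to $1_Y*(1_{L_x}*\beta[m_V])*1_{Y'}$. So the vanishing in \eqref{eq:ux} passes from $L_x$ to all shifts of summands of $Y*L_x*Y'$, and hence to every $L_{x'}$ with $x'\in\cc$. By symmetry, the classes of $su_x$ and $su_{x'}$ have the same closure. They are then equal, so $u_x$ and $u_{x'}$ are conjugate in $\Hh$.
\end{proof}

\subsection{Summands of central sheaves}

To identify $u$ we need representations of $\Hh$. The next lemma is a mixed form of part of \cite[Theorem~1]{BFO}.

\begin{lemma}\label{lem:summand}
Let $A\in\Rep(\Hh)$, and write $A=eV$ with $V\in\Rep(\Gh)$ and $e\in\End_{\Hh}(V)$ idempotent. There is an idempotent $\varepsilon\in\End(Z_V)$, commuting with $m_V$ and with a power of Frobenius, such that $\omega(\varepsilon)=e$ for every evaluation with $\omega(m^{ss})=s$. Its image $Z_A$ satisfies $[Z_A]=z_A$.
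\end{lemma}

\begin{proof}
The class of $s$ is closed and isomorphic to $\Gh/\Hh$. So $gsg^{-1}\mapsto geg^{-1}$ extends to an equivariant morphism $\Gh\to\End(V)$, given by some $\beta\colon\End(V_1)\to\End(V)$. By duality, $\beta[m^{ss}_{V_1}]$ is an endomorphism of $Z_V$, and each evaluation in question sends it to $\beta(s)=e$. By (Z2), $m^{ss}$ has finite order, so it commutes with a power of Frobenius. It also commutes with $m$. Hence our endomorphism commutes with both. Let $\varepsilon$ be the projector onto its generalized eigenspace for the eigenvalue $1$. This is a polynomial in the endomorphism, and has the stated properties.

Since $\gr(\varepsilon)=e$, the sheaf $Z_A$ is filtered by the $J_\nu\otimes A(\nu)$. It remains to see that Frobenius acts on the multiplicity spaces $V(\nu)$ with weight $0$. The grading of these spaces by Frobenius weights is functorial in $V$ and compatible with tensor products. It is thus given by a cocharacter $\chi$ of $\Gh$ commuting with $\widehat{T}$, that is, by a cocharacter of $\widehat{T}$.

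Let $V$ be irreducible of highest weight $\nu$. For a weight $\mu\ne\nu$ of $V$, the sheaf $J_\mu$ is supported on the Schubert variety of $\mu$, whose dimension is at most that for $\nu$. So $L_\nu$ occurs exactly once in $Z_V$, and with weight $\langle\nu,\chi\rangle$. By (Z3) for $x=1$, the graded pieces of $Z_V$ of weights $i$ and $-i$ are geometrically isomorphic. Hence $\langle\nu,\chi\rangle=0$ for all dominant $\nu$, and $\chi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

By \eqref{eq:ux} it suffices to show that $u$ is conjugate to $u_\cc$. For nonzero $A\in\Rep(\Hh)$, let $d(A)$ and $d_\cc(A)$ be the largest weights of $h_u$ and $h_{u_\cc}$ on $A$. If $A$ is irreducible, these are the pairings of its highest weight with the dominant conjugates of the two cocharacters. A unipotent class is determined by its weighted Dynkin diagram, so it is enough to prove $d(A)=d_\cc(A)$.

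Put $d=d(A)$, which is also the largest integer with $(\log u)^de\ne0$. Let $x\in\cc$ and $Y=L_x*Z_A$. By Lemmas~\ref{lem:prime}--\ref{lem:summand}, $d$ is the largest integer with $1_{L_x}*(N_V^d\varepsilon)\ne0$. By (Z3), the weights of $Y$ lie in $[-d,d]$. Moreover $Y_{-d}$ is the image of $1_{L_x}*(N_V^d\varepsilon)$, and it is geometrically isomorphic to $Y_d$.

The nonzero map $L_x*Z_V\to Y_{-d}$ is adjoint to a nonzero map $L_x\to Y_{-d}*Z_{V^*}$. Since $\mathbf{H}_{<\cc}$ is an ideal, the constituents of $Y_{-d}$ cannot all lie in cells $<\cc$. So the image of $[Y]=z_AC_x$ in $\mathbf{H}_{\le\cc}/\mathbf{H}_{<\cc}$ has degree exactly $d$ in $v$. By (L1) this image is $\psi(z_A)t_x$. As $x\in\cc$ is arbitrary and $\mathbf{J}_\cc$ is unital,
\begin{equation}\label{eq:degree}
\deg\psi(z_A)=d(A).
\end{equation}

Taking $t=1$ in (L2) gives $d_\cc(A)\le d$. For the converse, let $b\in\mathbf{J}_\cc$ be the coefficient of $v^d$ in $\psi(z_A)$. We have $d(A^{\otimes i})=id$, so \eqref{eq:degree} for $A^{\otimes i}$ shows that $b^i\ne0$ for all $i$. The Jacobson radical of an algebra of countable dimension over an uncountable field is nil (Amitsur). Hence $b$ acts nontrivially on some simple module. By (L2), $d$ is then a weight of $h_{u_\cc}$ on $A$, so $d\le d_\cc(A)$. \qed

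\section{Specialization on shtukas}\label{sec:global}

\subsection{Review of excursion operators}

Choose a level $D=y+D'$ for $\pi$, with $D'$ nonempty and disjoint from $y$. Choose a cocompact central lattice $\Xi$ which fixes $\pi$ and is supported at a place of $D'$. Let $\mathfrak{p}\colon\Cht_{D,I}\to(C\setminus D)^I$ be the stack of shtukas of level $D$, modulo $\Xi$. Put $\mathcal{H}_{I,V}=R^0\mathfrak{p}_!\mathcal{S}_V$. Here and below, such a direct image means the colimit over Harder--Narasimhan truncations. Let $H_{I,V}$ be the Hecke-finite part of the stalk of $\mathcal{H}_{I,V}$ at $\Delta(\etab)$. We use the following results of \cite{VL}.
\begin{enumerate}
\item[(S1)] The $H_{I,V}$ are representations of $\Gamma^I$, functorial in $V$ and compatible with fusion of legs. The space $H_{\{0\},\mathbf{1}}$ is the space of cusp forms \cite[\S\S8--9]{VL}.
\item[(S2)] Let $\xi$ be a geometric generic point of $C^I$, with a specialization $\mathfrak{sp}\colon\xi\to\Delta(\etab)$. Then $\mathfrak{sp}^*\colon\mathcal{H}_{I,V}|_{\Delta(\etab)}\to\mathcal{H}_{I,V}|_\xi$ is injective. The automorphisms of $\xi$ over $C^I$ act on $\mathfrak{sp}^*H_{I,V}$ through the map to $\Gamma^I$ determined by $\mathfrak{sp}$ \cite[Propositions~8.27 and~8.32]{VL}.
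\item[(S3)] Let $a\colon\mathbf{1}\to V$ and $b\colon V\to\mathbf{1}$ be invariant under the diagonal copy of $\Gh$, and let $(\gamma_i)\in\Gamma^I$. The excursion operator $b\circ(\gamma_i)\circ a$ preserves $\mathfrak{H}_\rho$, and its only eigenvalue there is the scalar $b\circ(\rho(\gamma_i))\circ a$ \cite[\S11]{VL}.
\end{enumerate}
For $\sigma\in\Gamma$, the global counterpart of $\beta[\sigma_V]$ is
\[ F_{\beta,\sigma}\colon\ H_{\{0\},\mathbf{1}}\xrightarrow{\coev}H_{\{1,2\},V\boxtimes V^*}\xrightarrow{(\sigma,1)}H_{\{1,2\},V\boxtimes V^*}\xrightarrow{\ \beta\ }H_{\{0\},V'}. \]

\subsection{Shtukas with a free trivialization}

The following construction takes the place of the horocycle correspondence of \cite[\S5.3]{Sa}. Deligne--Lusztig varieties are attached to shtukas in a similar way in \cite{Et}.

Let $\mathfrak{q}\colon\mathcal{X}_I\to(C\setminus D')^I$ classify a shtuka $\phi\colon\mathcal{E}\dashrightarrow{}^\tau\mathcal{E}$ of level $D'$, modulo $\Xi$, with an \emph{arbitrary} trivialization $\alpha$ of $\mathcal{E}|_y$. The legs may pass through $y$. Taking $\alpha'={}^\tau\alpha$ gives a map $\epsilon\colon\mathcal{X}_I\to\Hk_I$.

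Over $(C\setminus D)^I$, a level structure $\alpha_0$ at $y$ and an element $g\in G$ give a trivialization $\alpha=\alpha_0g$. By Lang's theorem, the resulting map $\Cht_{D,I}\times G\to\mathcal{X}_I$ is a $G(\Fq)$-torsor. Since
\[ \phi(\alpha)={}^\tau\alpha_0\,g={}^\tau\alpha\,F(g)^{-1}g, \]
the map $r\circ\epsilon$ pulls back to $\La(g)$. The K\"unneth formula now gives
\[ \mathfrak{q}_!\epsilon^*(\mathcal{S}_V\otimes r^*M)\cong\bigl(\mathfrak{p}_!\mathcal{S}_V\otimes R\Gamma_c(G,\La^*M)\bigr)^{G(\Fq)}. \]
Take $M$ and $n$ as in \eqref{eq:DL}, and fix an equivariant surjection $H^n_c(G,\La^*M)\to\zeta^*$. Write $X[\zeta]=(X\otimes\zeta^*)^{G(\Fq)}$. We obtain surjections of sheaves on $(C\setminus D)^I$,
\begin{equation}\label{eq:project}
R^n\mathfrak{q}_!\epsilon^*(\mathcal{S}_V\otimes r^*M)\longrightarrow\mathcal{H}_{I,V}[\zeta],
\end{equation}
which are functorial in $V$ and compatible with fusion.

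\subsection{From local equations to global equations}

\begin{proposition}\label{prop:transfer}
Let $\sigma\in I_y$. If $1_M*\beta[\sigma_V]=0$, then $F_{\beta,\sigma}$ kills every $\zeta$-isotypic cusp form.
\end{proposition}

\begin{proof}
For $Y\in\mathcal{D}$ put $\Phi(Y)=H^n_c(\mathcal{X}_{\{0\}}|_{\overline{y}},\epsilon^*(M*Y))$. Consider the sheaves
\[ \mathcal{G}_V=R^n\mathfrak{q}_!\epsilon^*(M*\mathcal{Z}_V)\ \text{ on }S,\qquad\mathcal{G}=R^n\mathfrak{q}_!\epsilon^*(M*\mathcal{Z}_V*\mathcal{Z}_{V^*})\ \text{ on }S^2. \]
By base change, their stalks at $\overline{y}$ and $(\overline{y},\overline{y})$ are $\Phi(Z_V)$ and $\Phi(Z_V*Z_{V^*})$. By \eqref{eq:fusion}, $\Delta^*\mathcal{G}\cong\mathcal{G}_{V\otimes V^*}$. By \eqref{eq:generic}, their restrictions to $\etab$ and $\etab\times_k\etab$ are pulled back from the left side of \eqref{eq:project}, compatibly with the actions of $I_y$ and $I_y^2$. Specialization on $S$, followed by \eqref{eq:project}, gives maps
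\[ c_V\colon\Phi(Z_V)\longrightarrow\mathcal{H}_{\{0\},V}[\zeta]|_{\etab}, \]
natural in $V\in\Rep(\Gh)$. For $V=\mathbf{1}$ the family is constant over $S$, so $c_{\mathbf 1}$ is surjective.

Write $c=c_{V\otimes V^*}$. We claim that if $c(a)$ lies in $H_{\{1,2\},V\boxtimes V^*}[\zeta]$, then
\begin{equation}\label{eq:equivariant}
c\bigl(\Phi(\sigma_V*1)a\bigr)=(\sigma,1)\,c(a).
\end{equation}
Let $\Sigma$ be the strict henselization of $S^2$ at $(\overline{y},\overline{y})$. The scheme $S$ is a limit of local schemes of smooth curves over $k$. So $\Sigma$ is a limit of strict henselizations of smooth surfaces, along dominant maps. Hence $\Sigma$ is integral, and its function field is algebraic over that of $C^2$. The diagonal lifts to $\Sigma$ because $S$ is strictly henselian. Choose a geometric generic point $\xi$ of $\Sigma$ and a specialization $\mathfrak{sp}\colon\xi\to\Delta(\etab)$ in $\Sigma$. By transitivity of specialization, $\mathfrak{sp}^*\circ c$ is the composite
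\[ \Phi(Z_V*Z_{V^*})=H^0(\Sigma,\mathcal{G})\longrightarrow\mathcal{G}|_\xi\longrightarrow\mathcal{H}_{\{1,2\},V\boxtimes V^*}[\zeta]|_\xi. \]
The element $(\sigma,1)$ acts on $\Sigma$ and on $\mathcal{G}$, and it acts on the first term by $\Phi(\sigma_V*1)$. Lift it to an automorphism $\widetilde{\sigma}$ of $\xi$. This lift lies over $C^2$, and its image in $\Gamma^2$ is $(\sigma,1)$. By transport of structure and then by (S2),
\[ \mathfrak{sp}^*c\bigl(\Phi(\sigma_V*1)a\bigr)=\widetilde{\sigma}\,\mathfrak{sp}^*c(a)=\mathfrak{sp}^*\bigl((\sigma,1)\,c(a)\bigr). \]
Since $\mathfrak{sp}^*$ is injective, \eqref{eq:equivariant} follows.

Any element of $H_{\{0\},\mathbf{1}}[\zeta]$ can be written $c_{\mathbf 1}(a_0)$. Put $a=\Phi(Z(\coev))a_0$. Then $c(a)=\coev(c_{\mathbf 1}(a_0))$ is Hecke-finite, so \eqref{eq:equivariant} applies. With naturality it gives
\[ F_{\beta,\sigma}\bigl(c_{\mathbf 1}(a_0)\bigr)=c_{V'}\bigl(\Phi(\beta[\sigma_V])\,a_0\bigr)=0.\qedhere \]
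\end{proof}

\section{Application to Langlands parameters}\label{sec:application}

\subsection{Closed orbits}

The next lemma is the invariant theory of \cite[\S6.6]{Sa}, which builds on \cite{LZ}. We prove it directly, without the framed excursion algebra.

\begin{lemma}\label{lem:git}
Let $0\ne\pi\in\mathfrak{H}_\rho$ and $\sigma\in\Gamma$, and let $X\subset\Gh$ be closed and conjugation-stable. If $F_{\beta,\sigma}\pi=0$ for every $\beta$ vanishing on $X$, then $\rho(\sigma)\in X$.
\end{lemma}

\begin{proof}
The group $\rho(\Gamma)$ is a compact $\ell$-adic Lie group, so it has topological generators $\rho(\gamma_1),\dots,\rho(\gamma_l)$. Its Zariski closure is reductive. Hence the orbit of $p=(\rho(\sigma),\rho(\gamma_1),\dots,\rho(\gamma_l))$ under simultaneous conjugation is closed \cite[Theorem~3.6]{Ri}. If $\rho(\sigma)\notin X$, this orbit is disjoint from $X\times\Gh^l$. Then some invariant function $f$ vanishes on $X\times\Gh^l$ and has $f(p)=1$.

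The function $f$ lies in $(Q\otimes\mathcal{O}(\Gh^l))^{\Gh}$ for a finite-dimensional submodule $Q$ of the ideal of $X$. Putting $V'=Q^*$, we can therefore write
\[ f(g,g_1,\dots,g_l)=\bigl\langle\beta(g),\ \beta'((g_1,\dots,g_l,1)\,a')\bigr\rangle. \]
Here $\beta\colon\End(V)\to V'$ vanishes on $X$, and $a'\colon\mathbf{1}\to V''$ and $\beta'\colon V''\to Q$ are diagonally equivariant, for some $V''\in\Rep(\Gh^{l+1})$.

Form the excursion operator for $V\boxtimes V^*\boxtimes V''$, the maps $\coev\otimes a'$ and $\langle\beta,\beta'\rangle$, and the tuple $(\sigma,1,\gamma_1,\dots,\gamma_l,1)$. By (S3) its only eigenvalue on $\mathfrak{H}_\rho$ is $f(p)=1$. By (S1), the operations on the first two legs commute with those on the others and may be performed first. So the operator factors through $F_{\beta,\sigma}$ and kills $\pi$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

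Take $M\cong M'*L_x$ as in \eqref{eq:DL}. If $\sigma\in P_y$, then $\sigma_V=1$ by (Z2), so $\beta[\sigma_V]=0$ whenever $\beta(1)=0$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:git}, with $X=\{1\}$, give $\rho(\sigma)=1$.

If $\beta$ vanishes on $\overline{\oz}$, then $1_{L_x}*\beta[m_V]=0$ by Theorem~\ref{thm:local}, and so $1_M*\beta[m_V]=0$. The same two results, with $\sigma=\gamma$ and $X=\overline{\oz}$, give $\rho(\gamma)\in\overline{\oz}$. \qed

\subsection{Elliptic parameters}

Recall that $\rho$ is elliptic if its centralizer is finite modulo the center of $\Gh$.

\begin{proposition}\label{prop:counter}
For $G=\mathrm{GL}_2$ and any $(C,y)$, there are $\pi$, $\zeta$ and $\rho$ as in Theorem~\ref{thm:main} with $\rho$ elliptic and $\rho(\gamma)\notin\oz$.
\end{proposition}

\begin{proof}
By weak approximation on the coefficients of a cubic, $K$ has an $S_3$-extension unramified at $y$. Let $\rho$ be the resulting irreducible two-dimensional representation. It is elliptic by Schur's lemma, and $\rho(\gamma)=1$. It corresponds to a cuspidal representation $\Pi$ with finite order central character \cite[\S12]{JL}. The forms in $\Pi$ lie in $\mathfrak{H}_\rho$, by Chebotarev's theorem and the compatibility of Lafforgue's decomposition with the Satake isomorphism.

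The component $\Pi_y$ is unramified and generic, hence a full unramified principal series. By the Iwasawa decomposition,
\[ \Pi_y^{G_y^+}\cong\mathrm{Ind}_{B(\Fq)}^{G(\Fq)}\mathbf{1}=\mathbf{1}\oplus\mathrm{St}. \]
So $\mathfrak{H}_\rho$ contains nonzero forms of both types. Both have $s=1$, and they belong to different cells: $\mathfrak{o}_{\mathbf 1}=\{1\}$, while $\mathfrak{o}_{\mathrm{St}}$ is the regular unipotent class. Take $\zeta=\mathrm{St}$.
\end{proof}

No change of conventions avoids this example, since $\rho(\gamma)$ cannot lie in two different classes. The gap in \cite{Sa} appears to be in the proof of Theorem~6.2 there. That proof applies a weight argument to a map built from the monodromy, but $N_V$ lowers weights by two, so the map need not commute with Frobenius.

What ellipticity does give is purity. Let $(\varphi,N)$ be the Frobenius-semisimple Weil--Deligne parameter of $\rho$ at $y$, normalized so that $\rho(\gamma)=\varphi(\gamma)\exp N$. Let $\mathfrak{n}\subset\widehat{\mathfrak{g}}$ be the vector space of all $N'$ for which $(\varphi,N')$ is a Weil--Deligne parameter. The following criterion involves only $\varphi$, which by \cite{GL} depends only on the local component at $y$ of the automorphic representation. The use of purity is standard; compare \cite[Lemma~1.4]{TY}.

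\begin{proposition}\label{prop:elliptic}
In the situation of Theorem~\ref{thm:main}, suppose that $\rho$ is elliptic. Then $\rho(\gamma)\in\oz$ if and only if $\varphi(\gamma)\exp(\mathfrak{n})$ meets $\oz$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. For the converse, fix $\iota\colon E\cong\mathbb{C}$. For each $V$, the semisimple local system $V\circ\rho$ is a sum of $\iota$-pure ones, by \cite[Th\'eor\`eme~VII.6]{LL} applied to twists of its constituents. The grading by weights is functorial and compatible with tensor products, so it is given by a torus centralizing $\rho$. By ellipticity this torus is central. Hence $\mathrm{Ad}\circ\rho$ is $\iota$-pure of weight $0$.

By \cite[1.8.4]{De}, $\mathrm{ad}\,N$ maps the part of $\widehat{\mathfrak{g}}$ of Frobenius weight $0$ onto the part of weight $-2$. Passing to isotypic components for $\varphi$ gives $[\widehat{\mathfrak{g}}^{\varphi},N]=\mathfrak{n}$. So the orbit of $N$ under the centralizer of $\varphi$ is dense in $\mathfrak{n}$. Thus $\varphi(\gamma)\exp(\mathfrak{n})$ lies in the closure of the class of $\rho(\gamma)$. If it meets $\oz$, that closure contains $\oz$. By Theorem~\ref{thm:main} it is also contained in $\overline{\oz}$, so the two classes are equal.
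\end{proof}

\end{document}
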